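# Sharp nonlinear stability from resolvent bounds for unbounded $C_0$-semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a resolvent bound forces the small smooth solutions of $u'+Au=F(u)$ to decay, for analytic $F$, with no assumption on the growth of the semigroup or on the geometry of the Banach space. The answer is a necessary and sufficient condition on the regularity of the data. If the resolvent grows like $M(|s|)$, the critical data have components of size $\exp(-h(M(r)))$ at frequency $r$, where $h\circ h=\log$. In particular, under the hypotheses of Rozendaal–Veraar and of Santana–Carvalho, small Gevrey solutions always decay. Solutions with arbitrarily small $C^\infty$ data may blow up, although their linear evolutions decay faster than any power.

## 1. Introduction

### 1.1. Historical background

The standard way to decide whether an equilibrium attracts nearby solutions is to linearize around it. Consider
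$$u'(t)+Au(t)=F(u(t)),\quad t\ge0,\qquad u(0)=x, \tag{1.1}$$
where $-A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$ and $F$ vanishes to second order at the origin. The classical principle of linearized stability says that small solutions decay if the semigroup is uniformly exponentially stable. On a Hilbert space, the Gearhart–Prüss theorem turns this hypothesis into a uniform bound for $(\lambda+A)^{-1}$ on the right half-plane.

In many problems the resolvent is unbounded along the imaginary axis, and only smooth orbits decay at a uniform rate. For bounded semigroups, such rates were found by Batty and Duyckaerts [2] and by Borichev and Tomilov [5]. Boundedness may fail, however. In the examples of Zabczyk [24] and Renardy [18], the semigroup grows exponentially without any unstable spectrum.

This motivated a theory that uses the resolvent alone, beginning with Bátkai, Engel, Prüss and Schnaubelt [1]. Rozendaal and Veraar [19] brought in the Fourier type of $X$. Santana and Carvalho [20] reached the endpoint exponent up to a logarithm, and allowed resolvent growth $|s|^\beta\log(|s|)^b$. Deng, Rozendaal and Veraar then removed the logarithm.

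**Theorem 1.1** (Theorem 1.1 in [7]). Let $X$ have Fourier type $p\in[1,2]$, let $\beta>0$, and suppose that $\|(\lambda+A)^{-1}\|\le C(1+|\lambda|)^\beta$ for $\operatorname{Re}\lambda\ge0$. If $\rho>0$ and $\tau=(\rho+1)\beta+\frac1p-\frac1{p'}$, then $\|T(t)(1+A)^{-\tau}\|=O(t^{-\rho})$.

Thus every $C^\infty$ orbit decays faster than any power of $t$. Does this stability survive a nonlinear perturbation? It need not do so for data that are small merely in $X$, since a positive growth bound makes the origin unstable in that norm [9, Theorem 5.1.5], [21].

For smooth data, the known results use more than a resolvent bound. Arguments in the style of Klainerman and Ponce [12] control the high norms by energy estimates. Joly and Laurent [11] treat damped waves whose semigroup is contractive and has an integrable decay rate. Hintz and Vasy [10] overcome a loss of derivatives in the presence of a spectral gap. We know of no result, positive or negative, under the hypotheses of Theorem 1.1 alone.

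### 1.2. Main results

The space $X$ may be real or complex, and solutions are mild solutions. We assume that $F$ is *analytic*: near the origin,
$$F(x)=\sum_{p\ge2}F_p(x,\dots,x),$$
where $F_p:X^p\to X$ is real-multilinear and $\|F_p\|\le C_F^{\,p}$.

Let $M,N:[0,\infty)\to[1,\infty)$ be continuous and non-decreasing, with $N=O(M)$. The spectral hypothesis is that, for some $c_0,C_0>0$, the operator $\lambda+A$ is invertible and
$$\|(\lambda+A)^{-1}\|\le C_0M(|\operatorname{Im}\lambda|)\quad\text{whenever}\quad \operatorname{Re}\lambda\ge-\frac{c_0}{N(|\operatorname{Im}\lambda|)}. \tag{R}$$
Two-function hypotheses of this kind appear in [22]. For $N=M$, a Neumann series shows that (R) is equivalent to the same bound on $\operatorname{Re}\lambda\ge0$. This is the setting of [7, 19, 20]. A bounded $N$ corresponds to a spectral gap.

We measure regularity by weights in the manner of Braun, Meise and Taylor [6].

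**Definition 1.1.** A *weight* is a continuous, concave, non-decreasing, non-zero function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, the function $y\mapsto\omega(e^y)$ is convex, and $\limsup_{r\to\infty}\omega(2r)/\omega(r)<2$. For $K>0$ we set
$$W_k=\sup_{r\ge0}r^ke^{-K\omega(r)},\qquad [x]_K=\sum_{k:\,W_k<\infty}\frac{\|x_k\|}{W_k}.$$
Here $x_k$ are the time derivatives at $t=0$ prescribed by (1.1):
$$x_0=x,\qquad x_{k+1}=-Ax_k+\frac{d^k}{dt^k}F\Big(\sum_{j\le k}\frac{t^j}{j!}x_j\Big)\Big|_{t=0}.$$
We put $[x]_K=\infty$ if one of the required vectors is undefined.

If $F=0$, then $[x]_K=\sum_k\|A^kx\|/W_k$, and components of frequency $r$ have size about $e^{-K\omega(r)}$. The *Sobolev weight* $\log(1+r)$ measures the first $K$ derivatives. The *Gevrey weight* of order $s>1$ is $(1+r)^{1/s}-1$. Lemma 2.4 below bounds $[x]_K$ by the usual spatial Gevrey norms. A weight given by a formula for large $r$ is understood to be modified on a bounded interval and by an additive constant.

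The linear decay rate of such data is governed by
$$\omega^*(t)=\inf_{r\ge0}\Big\{\omega(r)+\frac{t}{N(r)}\Big\}.$$

**Theorem 1.2.** Let $\omega$ be a weight, and consider the condition
$$\log M(r)=O\big(\omega^*(\omega(r))\big),\qquad r\to\infty. \tag{1.2}$$

(a) Suppose that (1.2) holds. Let $X$ be any Banach space, let $A$ satisfy (R), and let $F$ be analytic. Then there are $c,K_0>0$ with the following property. For each $K\ge K_0$ there are $\varepsilon,C>0$ such that, if $[x]_K\le\varepsilon$, the solution of (1.1) is global and
$$\|u(t)\|\le C[x]_K\exp\big(-cK\omega^*(t/K)\big),\qquad t\ge0. \tag{1.3}$$

(b) Suppose that (1.2) fails. Then there are a Hilbert space $X$, an operator $A$ satisfying (R) and a cubic $F$ with the following property. For all $K,\varepsilon>0$, some solution with $[x]_K\le\varepsilon$ blows up in finite time.

We say that the principle of linearized stability *holds in the class $\omega$* in case (a), and that it *fails* in case (b).

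The weight occurs twice in (1.2), and this produces an unusual threshold. A *half-logarithm* is an increasing, unbounded $C^1$ function $h$ on a half-line such that $h(h(t))=\log t$ for large $t$. Kneser [13] constructed real-analytic ones.

**Corollary 1.1.** Let $N=M$ be unbounded and let $h$ be any half-logarithm. The principle holds in the class $\omega$ if $h(M(r))=O(\omega(r))$. It fails if $\omega(r)=o(h(M(r)))$.

**Corollary 1.2.** Let $\beta>0$ and $b\ge0$.

(a) Let $N=M=(1+r)^\beta\log(e+r)^b$. The principle holds in the Gevrey class of every order $s>1$, with decay $\exp\big(-c(t/\log(t)^b)^{1/(1+s\beta)}\big)$. It holds for $\omega=\exp(\sqrt{\log r})$. It fails for $\omega=\exp((\log\log r)^2)$ and in the Sobolev class.

(b) Let $M=(1+r)^\beta$. The principle holds in the Sobolev class if and only if $N$ is bounded.

(c) Let $M=(1+r)^\beta$ and $N=\log(e+r)$. The principle holds for $\omega=(\log r)^\alpha$, $\alpha\ge1$, if and only if $\alpha\ge(1+\sqrt5)/2$.

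(d) Let $N=M=\log(e+r)^b$. The principle holds in the Sobolev class, with decay $\exp(-ct^{1/(1+b)})$.

For the linear equation the threshold is $\log M$, which is much lower than $h\circ M$. Between the two, linear solutions decay while nonlinear ones may blow up.

**Theorem 1.3.** Let $F=0$.

(a) If $\log M=O(\omega)$ and (R) holds, then (1.3) holds for all large $K$ and all $x$.

(b) If $\log M\ne O(\omega)$, there is an operator on a Hilbert space, satisfying (R), such that $\sup\{\|T(t)x\|:t\ge0,\ [x]_K\le1\}=\infty$ for every $K$.

The next result identifies the growth assumption on the semigroup that closes this gap.

**Theorem 1.4.**

(a) Suppose that $\log M=O(\omega)$, that (R) holds, and that $\|T(t)\|\le C(1+t)^a$ for some $a\ge0$. Then the conclusion of Theorem 1.2(a) holds, with (1.3) replaced by $\|u(t)\|\le C[x]_K(1+t)^{-cK}$.

(b) Let $N=M=e^{\beta\omega}$ with $\beta>0$. Let $g\ge1$ satisfy $g(t)/t^n\to\infty$ for every $n$. Then the conclusion of Theorem 1.2(b) holds for a semigroup with $\|T(t)\|\le2g(t)$.

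Finally, the difference between Gevrey and $C^\infty$ data occurs in an explicit system. Let $(y_1,y_2)\in\mathbb T\times\mathbb R$ and $\Lambda=(1-\partial_1^2)^{-1}$. On $X=H^1(\mathbb T)\times H^1(\mathbb T;L^2(\mathbb R))^2$, consider
$$\begin{aligned}&\partial_tv+\partial_1v+\Lambda v=0,\\ &\partial_tw^\pm+\partial_1w^\pm\pm\partial_2w^\pm-\partial_2^2w^\pm+\cosh(y_2)\Lambda w^\pm-\tfrac15w^\pm=|v|^2w^\mp .\end{aligned}\tag{1.4}$$

**Theorem 1.5.** The linear part of (1.4) satisfies (R) with $N=M=(1+r)^2$. For data with $w^\pm$ supported in $|y_2|\le1$, the following hold.

(a) Let $s>1$, $\varrho>0$ and $0<\nu<1/(1+4s)$. If $\sum_\alpha\varrho^{|\alpha|}\|\partial^\alpha x\|/|\alpha|!^s$ is small enough, then $\|u(t)\|=O(\exp(-t^\nu))$.

(b) There is a sequence of data tending to $0$ in $C^\infty$ along which $\sup_t\|u(t)\|\to\infty$.

**Remark 1.1.**

1. Condition (1.2) has a simple meaning. A perturbation of size $1/M(r)$ can make the component of frequency $r$ grow exponentially. That component needs a time of order $\omega(r)$ to become large. The perturbation is the solution itself, and (1.2) says that it has fallen below $1/M(r)$ by that time.
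2. The rate (1.3) is optimal up to the value of $c$, already for the diagonal operator (4.1).
3. Several ideas come from elsewhere. The feedback of transient growth through a nonlinearity is discussed in [23], and is related to the plasma echoes of [3, 14]. Weights depending on both time and frequency are central in [4, 14]. Our decomposition is of Gabor type [8], and our counterexamples use the Jordan blocks of [24]. The "if" part of Corollary 1.2(b) and Theorem 1.4(a) are abstract forms of mechanisms familiar from [10] and [12].
4. We do not treat quasilinear equations, a resolvent singularity at zero, or the weight $\omega(r)=r$.

Section 2 collects the auxiliary material and derives the corollaries. Section 3 proves the stability statements and Section 4 the instability statements. Section 5 treats (1.4). Three technical proofs are deferred to the Appendix.

## 2. Preliminaries

### 2.1. Notation

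We write $t_\pm=\max\{\pm t,0\}$, and $M_n=M(|n|+1)$, $N_n=N(|n|+1)$ for $n\in\mathbb Z$. Positive constants $C,c$ may change from line to line. They do not depend on the data, the time or the frequency. Constants called $C$ may depend on $K$.

For real $X$, condition (R) refers to the complexification. In Sections 2.4 and 3 we assume that $X$ is complex and that the $F_p$ are complex-multilinear. This is achieved by complexifying the underlying real space. If $X$ was already complex, the result is $X\oplus\overline X$, and (R) persists because it is symmetric under $\lambda\mapsto\bar\lambda$. By uniqueness, solutions with data in the original space stay in it.

### 2.2. Some classes of functions

#### 2.2.1. Weights

A weight is subadditive by concavity, and $\log(1+r)=O(\omega(r))$ by the convexity condition. There is $\theta\in(0,1)$ with $\omega(2r)\le(1+\theta)\omega(r)+C$. Hence $\omega(r)=O(r^\kappa)$ for some $\kappa<1$. Since $\omega(r+s)-\omega(r)\le\omega(2s)-\omega(s)$ for $s\le r$, we also get
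$$\omega(r+s)\le\omega(r)+\theta\omega(s)+C,\qquad 0\le s\le r. \tag{2.1}$$

The function $\omega^*$ is concave, non-decreasing, unbounded and $1$-Lipschitz, with $\omega^*(0)=0$. In particular $\omega^*(\lambda t)\ge\lambda\omega^*(t)$ for $0\le\lambda\le1$. The infimum defining it is attained, and for every $\rho\ge0$,
$$\min\{\omega(\rho),t/N(\rho)\}\le\omega^*(t)\le\omega(\rho)+t/N(\rho). \tag{2.2}$$

**Lemma 2.1.**

(a) $\binom kjW_jW_{k-j}\le W_k$.

(b) $\sum_k\rho^k/W_k\le2e^{K\omega(2\rho)}$ for $\rho\geq0$.

(c) $\inf_kW_kr^{-k}\le Cre^{-K\omega(r)}$ for $r\ge1$.

(d) If $\omega(r)=O(r^\kappa)$ and $s<1/\kappa$, then $\sum_kD^kk!^s/W_k<\infty$ for every $D>0$.

*Proof.* Item (a) follows from $\binom kjr_1^jr_2^{k-j}\le(r_1+r_2)^k$ and subadditivity. For (b) and (d), take $r=2\rho$ and $r=k^{1/\kappa}$, respectively, in the definition of $W_k$.

For (c), let $p\ge0$ be a supporting slope of $y\mapsto K\omega(e^y)$ at $\log r$. Then $\rho^pe^{-K\omega(\rho)}\le r^pe^{-K\omega(r)}$ for all $\rho>0$. Let $k=\lfloor p\rfloor$. Considering $\rho\ge1$ and $\rho\le1$ separately, we obtain $W_k\le e^{K\omega(1)}r^{k+1}e^{-K\omega(r)}$. ∎

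For a function $g$ of time, set $|g|_K(t)=\sum_k\|g^{(k)}(t)\|/W_k$, again omitting the terms with $W_k=\infty$. By (a) and the Leibniz rule, every bounded multilinear map $Q$ satisfies
$$|Q(g_1,\dots,g_p)|_K\le\|Q\|\,|g_1|_K\cdots|g_p|_K. \tag{2.3}$$
The same holds if all the sums are truncated at a common order.

#### 2.2.2. Half-logarithms

**Lemma 2.2.** A half-logarithm satisfies $h(e^y)=e^{h(y)}$ for large $y$. Moreover, as $t\to\infty$,
$$h(t)=t^{o(1)},\qquad \frac{h(t)}{(\log t)^k}\to\infty\ \text{ for every }k,\qquad \frac{h(t/h(t))}{h(t)}\to1.$$

*Proof.* All arguments below are large. The identity follows from $h\circ\log=h\circ h\circ h=\log\circ h$. We have $h(t)<t$, since otherwise $\log t=h(h(t))\ge t$.

Put $D(y)=y-h(y)>0$. Then
$$D(e^y)\ge e^{h(y)}D(y),\qquad h'(e^y)=e^{-D(y)}h'(y).$$
Every large number arises by iterating $\exp$ on a point of a fixed compact interval. Hence $h'$ is bounded and $D$ is bounded below by a positive constant. The first inequality then gives $D\to\infty$.

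So $h(e^y)/e^y=e^{-D(y)}\to0$, and therefore $h(t)=e^{h(\log t)}=t^{o(1)}$. Also $h(y)/\log y=h(y)/h(h(y))\to\infty$, which gives the second assertion. Finally, $h'(t)\le Ch(t)/t$. With $y=\log t$, it follows that
$$0\le\log\frac{h(t)}{h(t/h(t))}=h(y)-h(y-h(y))\le C\frac{h(y)^2}{y}\to0.\qquad∎$$

*Proof of Corollary 1.1, given Theorem 1.2.* Suppose that $h\circ M=O(\omega)$. Choose $\rho$ in (2.2) with $M(\rho)=t/h(t)$. Lemma 2.2 gives $\omega^*(t)\ge ch(t)$ for large $t$. It also gives $h(ct)\ge h(t)/2$ for fixed $c$ and large $t$. Thus
$$\omega^*(\omega(r))\ge c\,h(h(M(r)))=c\log M(r).$$

If $\omega=o(h\circ M)$, choose $\rho$ with $M(\rho)=t$. Then $\omega^*=o(h)$, so $\omega^*(\omega(r))=o(h(h(M(r))))=o(\log M(r))$. ∎

*Proof of Corollary 1.2.* In (a), the assertions about validity follow from Corollary 1.1, because $h(M)=\exp(h(\log M))$ and $(\log y)^2\ll h(y)\ll\sqrt y$. For the rate, take $\rho=(t/\log(t)^b)^{s/(1+s\beta)}$ in (2.2).

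In (b), condition (1.2) reads $t=O(\omega^*(t))$, and $\omega^*(t)/t\to1/\sup N$. In (c), estimate (2.2) gives $\omega^*(t)\asymp t^{\alpha/(\alpha+1)}$, so (1.2) reads $\alpha^2\ge\alpha+1$. In (d), it gives $\omega^*(t)\asymp t^{1/(1+b)}$. ∎

### 2.3. Smooth data

The next two lemmas are proved in Appendix A.

**Lemma 2.3.** Let $K>0$. If $[x]_K$ is small enough, then the solution of (1.1) exists on $[0,1]$ and satisfies $|u|_K(t)\le C[x]_K$ there.

**Lemma 2.4.** Let $s\ge1$, and let $(Y_\rho,\|\cdot\|_\rho)_{0<\rho\le1}$ be Banach spaces contained in $\mathcal D(A)$. Suppose that, for $\rho'<\rho$ and $y\in Y_\rho$,
$$\|y\|\le\|y\|_{\rho'}\le\|y\|_\rho,\qquad\|Ay\|_{\rho'}\le C(\rho-\rho')^{-s}\|y\|_\rho .$$
Suppose also that $F_p$ has norm at most $C^p$ on each $Y_\rho$, and that $\omega(r)=O(r^\kappa)$ with $\kappa<1/s$. Then, for each $K$, one has $[x]_K\le C\|x\|_1$ whenever $\|x\|_1$ is small enough.

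### 2.4. A time-frequency decomposition

Let
$$\psi(z)=e^{-z^2}\,\frac{\sin(z/2)}{\pi z}.$$
This function is entire, and $|\psi(z)|\le Ce^{-(\operatorname{Re}z)^2}$ on each horizontal strip. Let $v:\mathbb R\to X$ be continuous and exponentially bounded, and let $\mathbf g=(g_j)_{j\in\mathbb Z}$ be a sequence of functions. Set
$$(\mathcal Vv)_m(z)=\int_{\mathbb R}\psi(z-s)e^{-ims}v(s)\,ds,\qquad\Sigma\mathbf g(t)=\sum_je^{ijt}g_j(t).$$

**Lemma 2.5.** If $t\in\mathbb R$ and $\sum_m\|(\mathcal Vv)_m(t)\|<\infty$, then $\Sigma\mathcal Vv(t)=v(t)$.

*Proof.* Let $\Pi$ be the $2\pi$-periodization of $s\mapsto\psi(s)v(t-s)$. It is continuous, and
$$e^{imt}(\mathcal Vv)_m(t)=\int_0^{2\pi}e^{ims}\Pi(s)\,ds.$$
These terms therefore sum to $2\pi\Pi(0)$. This equals $v(t)$, because $\psi(0)=1/2\pi$ and $\psi(2\pi n)=0$ for $n\ne0$. ∎

The semigroup enters through the entire operator-valued functions
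$$k_m(z)=\int_0^\infty\psi(z-s)e^{-ims}T(s)\,ds.$$
Put $k_m^*(\tau)=\sup_{|y|\le2}\|k_m(\tau+iy)\|$ and $\delta=\frac12\min\{c_0,1\}$. The next lemma is proved in Appendix B.

**Lemma 2.6.** Suppose that (R) holds, that $M(r)\le Ce^{Cr}$, and that $\|T(t)\|\le Ce^{at}$ with $a\ge0$. The following estimates hold uniformly in $m$.

(a) $k_m^*(\tau)\le Ce^{-\tau^2}$ for $\tau\le0$, and $k_m^*(\tau)\le Ce^{a\tau}$ for $\tau\ge0$. If $\|T(t)\|\le C(1+t)^a$, then $k_m^*(\tau)\le C(1+\tau)^a$ for $\tau\ge0$.

(b) For $\tau\ge0$,
$$k_m^*(\tau)\le C\sum_{n\in\mathbb Z}e^{-|n-m|}M_ne^{-2\delta\tau/N_n}.$$

## 3. Stability

Throughout this section, (R) holds and $\log M=O(\omega)$. The latter follows from (1.2), since $\omega^*(t)\le t$.

Let $a\ge0$ be as in (E) or (P) below, and put $B=a+2$. Fix $\sigma\in(0,1/B]$ with $\theta':=\theta(1+B\sigma)<1$. Let $P$ be a large parameter. We treat two settings together.

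- **(E)** $\|T(t)\|\le Ce^{at}$. Here $\ell(t)=t$ and $L=\sigma P$.
- **(P)** $\|T(t)\|\le C(1+t)^a$, and $M=N=e^{L\omega}$ for a fixed $L>0$. Here $\ell(t)=t$ for $t\le0$, $\ell(t)=\log(1+t)$ for $t\ge0$, and $P\ge L/\sigma$.

For $t\in\mathbb R$ and $j\in\mathbb Z$, define
$$\Psi(t,j)=\inf_{r\ge|j|}\Big\{P\omega(r)+\frac{\delta t_+}{N(r+1)}\Big\},\qquad\Phi(t,j)=\Psi(t,j)+B\big(L\omega(|j|)-\ell(t)\big)_+,$$
and $G_0(t)=(1-\theta')\Psi(t,0)$.

The term $\Psi$ records the linear decay. The second term of $\Phi$ is a reserve of regularity, which pays for the growth of the semigroup until $\ell(t)=L\omega(|j|)$. After that time we use the resolvent, and its loss is paid for by the gain $G_0$ of the nonlinearity.

Let $\mathcal X_\Phi$ be the Banach space of sequences $\mathbf g=(g_j)_{j\in\mathbb Z}$ of holomorphic functions $\{|\operatorname{Im}z|<1\}\to X$ with
$$\|\mathbf g\|_\Phi=\sum_j\ \sup_{|\operatorname{Im}z|<1}e^{\Phi(\operatorname{Re}z,j)}\|g_j(z)\|<\infty.$$
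For a function $G\ge0$ of time, define $\mathcal X_{\Phi+G}\subset\mathcal X_\Phi$ in the same way. Note that
$$\|\Sigma\mathbf g(t)\|\le\|\mathbf g\|_\Phi\,e^{-\Psi(t,0)-Bt_-}. \tag{3.1}$$
In particular, $(T*\Sigma\mathbf g)(t)=\int_{-\infty}^tT(t-s)\Sigma\mathbf g(s)\,ds$ is well defined, continuous and exponentially bounded.

**Lemma 3.1.**

(a) $|\Psi(t,j)-\Psi(t,j')|\le P\omega(|j-j'|)$ and $|\Phi(t,j)-\Phi(t,j')|\le2P\omega(|j-j'|)$.

(b) $0\le\Psi(t,j)-\Psi(s,j)\le\delta(t_+-s_+)/N_j$ for $s\le t$.

(c) $\Psi(t,0)\ge P\omega^*(\delta t/P)-P\omega(1)$ for $t\ge0$.

(d) $\Phi(t,j+j')+G_0(t)\le\Phi(t,j)+\Phi(t,j')+C$.

*Proof.* For (a), replace a competitor $r\ge|j'|$ by $r+|j-j'|$, and use subadditivity and $BL\le P$. Item (b) holds for each competitor $r\ge|j|$. Item (c) follows from $\omega(r)\ge\omega(r+1)-\omega(1)$.

For (d), assume that $|j|\ge|j'|$, and replace a competitor $r\ge|j|$ by $r+|j'|$. Applying (2.1) to both terms of $\Phi$, we get
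$$\Phi(t,j+j')\le\Phi(t,j)+\theta(P+BL)\,\omega(|j'|)+C\le\Phi(t,j)+\theta'\Psi(t,j')+C.$$
It remains to note that $\theta'\Psi(t,j')+G_0(t)\le\Psi(t,j')\le\Phi(t,j')$. ∎

**Proposition 3.1.** Let $G:\mathbb R\to[0,\infty)$ be continuous, and suppose that
$$B\big(L\omega(|n|)-\ell(s)\big)_++G(s)\ge2\log M_n-C,\qquad s\in\mathbb R,\ n\in\mathbb Z. \tag{3.2}$$
In setting (P), suppose also that
$$G(s)\ge(B+2)\log(1+s_+)-C. \tag{3.3}$$
Then $\mathbf L\mathbf g=\mathcal V(T*\Sigma\mathbf g)$ defines a bounded operator $\mathcal X_{\Phi+G}\to\mathcal X_\Phi$, and $\Sigma\mathbf L\mathbf g=T*\Sigma\mathbf g$.

*Proof.* **Step 1: reduction to a scalar integral.** By Fubini's theorem,
$$(\mathbf L\mathbf g)_m(z)=\sum_j\int_{\mathbb R}k_m(z-s)e^{i(j-m)s}g_j(s)\,ds.$$
Move the $j$-th integral to the line $\operatorname{Im}s=\frac12\operatorname{sgn}(j-m)$. This is allowed by Lemma 2.6(a), since $B>a$, and it gains a factor $e^{-|j-m|/2}$.

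Let $\gamma_j$ be the $j$-th term of $\|\mathbf g\|_{\Phi+G}$, and let $t=\operatorname{Re}z$. Lemma 3.1(a) gives
$$e^{\Phi(t,m)}\|(\mathbf L\mathbf g)_m(z)\|\le I(t,m)\sum_je^{-|j-m|/2+2P\omega(|j-m|)}\gamma_j,$$
where
$$I(t,m)=\int_{\mathbb R}k_m^*(t-s)\,e^{\Phi(t,m)-\Phi(s,m)-G(s)}\,ds.$$
Since $\omega(r)=o(r)$, it suffices to bound $I(t,m)$ uniformly. The identity $\Sigma\mathbf L\mathbf g=T*\Sigma\mathbf g$ then follows from Lemma 2.5.

**Step 2: the range $s>t$.** Here $\Phi(t,m)-\Phi(s,m)\le B(s-t)$. The integrand is at most $Ce^{-(s-t)^2+B(s-t)}$.

**Step 3: the range $s\le t$, when $\ell(t)\le L\omega(|m|)$.** Here
$$\Phi(t,m)-\Phi(s,m)=\Psi(t,m)-\Psi(s,m)-B(\ell(t)-\ell(s)).$$
In setting (E), Lemmas 2.6(a) and 3.1(b) bound the integrand by $Ce^{(a+1-B)(t-s)}=Ce^{-(t-s)}$.

In setting (P) we have $t_+\le N_m$, so $\Psi(t,m)-\Psi(s,m)\le1$. The integrand is thus at most
$$C(1+t-s)^ae^{-B(\ell(t)-\ell(s))-G(s)}.$$
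For $s\ge0$, this is at most $C(1+s)^{-2}$ by (3.3). For $s<0\le t$, it is at most $C(1+|s|)^ae^{-B|s|}$. For $t<0$, it is at most $C(1+t-s)^ae^{-B(t-s)}$. Each bound has a uniformly bounded integral.

**Step 4: the range $s\le t$, when $\ell(t)>L\omega(|m|)$.** Now $\Phi(t,m)=\Psi(t,m)$. For every $n$, Lemma 3.1(a), (b) and (3.2) give
$$\begin{aligned}\Phi(t,m)-\Phi(s,m)-G(s)&\le\Psi(t,n)-\Phi(s,n)-G(s)+3P\omega(|n-m|)\\&\le\frac{\delta(t-s)}{N_n}-2\log M_n+3P\omega(|n-m|)+C.\end{aligned}$$
Use this bound in the $n$-th term of Lemma 2.6(b). The integral over $s\le t$ is then at most
$$C\sum_ne^{-|n-m|+3P\omega(|n-m|)}\frac{N_n}{\delta M_n}\le C.\qquad∎$$

**Proposition 3.2.** Let $K=3P$, with $P$ large. Suppose that $G=G_0$ satisfies the hypotheses of Proposition 3.1. If $[x]_K$ is small enough, then the solution of (1.1) is global and
$$\|u(t)\|\le C[x]_Ke^{-\Psi(t,0)},\qquad t\ge0.$$
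If $F=0$, it suffices that some $G$ with $G(t)\le C(1+|t|)$ satisfies those hypotheses.

*Proof.* **Step 1: turning the data into a forcing term.** Choose a Gevrey function $\chi$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac34,\infty)$. By Lemma 2.1(d), if its Gevrey order is close enough to $1$, then $|\chi|_K$ and $|\chi'|_K$ are bounded.

Let $u$ be the local solution given by Lemma 2.3, and set
$$f=\chi'u+\chi F(u)-F(\chi u).$$
Then $f$ is supported in $[\frac14,\frac34]$, and $|f|_K\le C[x]_K$ by (2.3). On $[0,1]$, the function $\chi u$ solves
$$\tilde u'+A\tilde u=F(\tilde u)+f,\qquad\tilde u(0)=0. \tag{3.4}$$

Let $\mathbf f=\mathcal Vf$, $|\operatorname{Im}z|<1$ and $t=\operatorname{Re}z$. Cauchy's estimates, Lemma 2.1(d) and (2.3) give $|\psi(z-\cdot)f|_K\le Ce^{-t^2/2}[x]_K$. Integrate by parts $k$ times in the definition of $f_m$, and optimize in $k$ by Lemma 2.1(c). This yields
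$$\|f_m(z)\|\le C[x]_K\,e^{-t^2/2}(1+|m|)e^{-K\omega(|m|)}.$$
On the other hand, $\Phi(t,m)+G(t)\le2P\omega(|m|)+C(1+|t|)$, and $\sum_m(1+|m|)e^{-P\omega(|m|)}<\infty$ for large $P$. Hence $\|\mathbf f\|_{\Phi+G}\le C[x]_K$. By Lemma 2.5, $\Sigma\mathbf f=f$.

**Step 2: the fixed point.** Lift $F_p$ to sequences by
$$\mathbf F_p(\mathbf g^1,\dots,\mathbf g^p)_j=\sum_{j_1+\dots+j_p=j}F_p(g^1_{j_1},\dots,g^p_{j_p}).$$
By Lemma 3.1(d), applied $p-1$ times, $\mathbf F_p$ maps $(\mathcal X_\Phi)^p$ to $\mathcal X_{\Phi+G_0}$ with norm at most $C^p$. So $\mathbf F(\mathbf g)=\sum_{p\ge2}\mathbf F_p(\mathbf g,\dots,\mathbf g)$ is defined near $0$. Its Lipschitz constant on the ball of radius $\eta$ is $O(\eta)$, and $\Sigma\mathbf F(\mathbf g)=F(\Sigma\mathbf g)$.

By Proposition 3.1, if $[x]_K$ is small, the map
$$\mathbf g\mapsto\mathbf L(\mathbf F(\mathbf g)+\mathbf f)$$
is a contraction on a ball of $\mathcal X_\Phi$ of radius $C[x]_K$. If $F=0$, we simply take $\mathbf g=\mathbf L\mathbf f$.

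Let $\mathbf g$ be the fixed point and $\tilde u=\Sigma\mathbf g$. Then $\tilde u=T*(F(\tilde u)+f)$. The images under $\Sigma$ of the Picard iterates starting from $0$ all vanish on $(-\infty,0]$, so $\tilde u$ does too. Thus $\tilde u$ is a global solution of (3.4).

By uniqueness, $\tilde u=\chi u$ on $[0,1]$. Since $f=0$ and $\chi=1$ for $t\ge\frac34$, the function $\tilde u$ continues $u$ for all later times. The estimate follows from (3.1) and Lemma 2.3. ∎

### 3.1. Proof of Theorem 1.2(a)

We work in setting (E). The function $G_0$ is non-decreasing and $1$-Lipschitz. So for $G=G_0$, the left side of (3.2) is at least $G_0(L\omega(|n|))$. By Lemma 3.1(c) and the properties of $\omega^*$,
$$G_0(L\omega(|n|))\ge(1-\theta')P\omega^*\big(\delta\sigma\omega(|n|)\big)-C\ge(1-\theta')\delta\sigma P\,\omega^*\big(\omega(|n|+1)\big)-C.$$
By (1.2), this is at least $2\log M_n-C$ once $P$ is large.

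Proposition 3.2 therefore applies. Lemma 3.1(c) gives $\Psi(t,0)\ge\frac\delta3K\omega^*(t/K)-C$, which proves (1.3). ∎

### 3.2. Proofs of Theorems 1.3(a) and 1.4(a)

For Theorem 1.3(a), use setting (E) with $G(s)=s_+$. The left side of (3.2) is at least $\sigma P\omega(|n|)$, so (3.2) holds for large $P$. Proposition 3.2 applies, and homogeneity removes the smallness condition.

For Theorem 1.4(a), choose $L$ with $M,N\le Ce^{L\omega}$. Then (R) holds, with other constants, when both functions are replaced by $e^{L\omega}$. We are thus in setting (P).

Let $t\ge1$. If $L\omega(r)\le\frac12\log t$, then $t/N(r+1)\ge c\sqrt t$. Otherwise $P\omega(r)\ge\frac P{2L}\log t$. Hence
$$\Psi(t,0)\ge\frac P{2L}\log(1+t_+)-C.$$
For large $P$, the function $G_0$ therefore satisfies (3.3). The left side of (3.2) is then at least $BL\omega(|n|)-C\ge2\log M_n-C$. Proposition 3.2 gives the result. ∎

## 4. Instability

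Let $n\ge2$, and let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$. Let $Je_j=e_{j+1}$ for $j<n$, and $Je_n=0$. A *block* with parameters $r,R\ge0$, $0<d\le1$ and $0<\gamma\le2$ is the following system on $\mathbb C\oplus\mathbb C^n$:
$$v'+\Big(i(r+1)+\frac1{N(r)}\Big)v=0, \tag{4.1}$$
$$w'+\big(i(R+3)+d-\gamma J\big)w=|v|^2w_ne_1+\|w\|^2w. \tag{4.2}$$
The component $v$ decays slowly. While it persists, it feeds the output $w_n$ of the Jordan block back into the input $e_1$.

We call the block *admissible* if
$$d\ge\frac1{N(R)},\qquad\sum_{j<n}\gamma^j(2/d)^{j+1}\le M(R).$$
Given $K,\epsilon>0$, we use the data
$$x=(v_0,\eta e_1),\qquad v_0=\epsilon e^{-2K\omega(r)},\qquad\eta=\epsilon e^{-2K\omega(R)}.$$

**Lemma 4.1.**

(a) Admissible blocks satisfy (R) with uniform constants. Their semigroups satisfy $\|T(t)\|\le\sum_{j<n}(\gamma t)^j/j!$.

(b) If $\epsilon\le e^{-5}$, then $[x]_K\le C\epsilon$, where $C$ depends only on $K$ and $\omega$.

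(c) The solution blows up in finite time if there are $\tau>0$ and $q\in(0,\frac34]$ with
$$v_0^2e^{-2\tau/N(r)}\ge\gamma q^n,\qquad\eta e^{(\gamma q-d)\tau}>2. \tag{4.3}$$

*Proof.* (a) Take $c_0=\frac12$, and let $\lambda$ lie in the region of (R).

The resolvent of (4.1) has modulus at most $1$ if $|\operatorname{Im}\lambda+r+1|\ge1$. Otherwise $|\operatorname{Im}\lambda|\ge r$, and the modulus is at most $2N(r)\le CM(|\operatorname{Im}\lambda|)$.

The resolvent of (4.2) is $\sum_{j<n}\gamma^jJ^j\zeta^{-j-1}$, where $\zeta=\lambda+i(R+3)+d$. Its norm is at most $1$ if $|\operatorname{Im}\zeta|\ge3$. Otherwise $|\operatorname{Im}\lambda|\ge R$ and $\operatorname{Re}\zeta\ge d/2$, so the norm is at most $M(R)$. The semigroup bound follows from $J^n=0$.

(b) Write $v=e^{-i(r+1)t}V$ and $w=e^{-i(R+3)t}Z$. Then $V$ and $Z$ are real, and
$$V'=-V/N(r),\qquad Z'=(\gamma J-d)Z+V^2Z_ne_1+\Big(\sum_jZ_j^2\Big)Z. \tag{4.4}$$
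By Gronwall's inequality along rays, the solution of this polynomial system extends holomorphically to $|t|\le1$, with $|V|\le ev_0$ and $\|Z\|\le e^5\eta$. Cauchy's estimates and Lemma 2.1(d) give $|V|_K(0)\le Cv_0$ and $|Z|_K(0)\le C\eta$. By (2.3) and Lemma 2.1(b),
$$[x]_K\le C\big(v_0e^{K\omega(2r+2)}+\eta e^{K\omega(2R+6)}\big)\le C\epsilon.$$

(c) System (4.4) preserves the non-negativity of the entries of $Z$. Suppose that the solution is global, and put $I=\sum_jq^{j-1}Z_j$. On $[0,\tau]$ we have $V^2\ge\gamma q^n$, so
$$I'\ge-dI+\gamma\sum_{j<n}q^jZ_j+V^2Z_n\ge(\gamma q-d)I.$$
Since $I(0)=\eta$ and $I\le2\|Z\|$, it follows that $\|Z(\tau)\|>1$. But $\frac12(\|Z\|^2)'\ge\|Z\|^4-\|Z\|^2$, which forces blow-up. ∎

Now let $X$ be the Hilbert direct sum of a countable family of admissible blocks. The linear part generates a $C_0$-semigroup with $\|T(t)\|\le e^{2t}$, and it satisfies (R). The nonlinearity is cubic and bounded. Indeed, on each block it comes from the real-trilinear map
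$$\big(0,\ \operatorname{Re}(v^1\overline{v^2})\,w^3_ne_1+\operatorname{Re}\langle w^1,w^2\rangle\,w^3\big),$$
which has norm at most $1$. Each block is invariant. So, for given $K$ and $\epsilon$, it is enough to find one block of the family that satisfies (4.3).

### 4.1. Proof of Theorem 1.2(b)

Since (1.2) fails, there are $R_l\to\infty$ with $\omega^*(\omega(R_l))=o(\log M(R_l))$. In particular $M(R_l)\to\infty$. Let $n_l=\lfloor\log_4M(R_l)\rfloor$, which we may assume to be at least $2$. Choose $r_l$ with
$$\omega(r_l)+\omega(R_l)/N(r_l)=\omega^*(\omega(R_l)).$$
With $d=1$ and $\gamma=2$, the blocks with parameters $n_l,r_l,R_l$ are admissible. They do not depend on $K$ or $\epsilon$.

Fix $K$ and $\epsilon$, and take $q=\frac34$ and $\tau=6K\omega(R_l)$. Then $\eta e^{(\gamma q-d)\tau}=\epsilon e^{K\omega(R_l)}\to\infty$. Moreover, for large $l$,
$$v_0^2e^{-2\tau/N(r_l)}\ge\epsilon^2e^{-12K\omega^*(\omega(R_l))}=\epsilon^2e^{-o(n_l)}\ge2(3/4)^{n_l}.$$
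So (4.3) holds for large $l$. ∎

### 4.2. Proofs of Theorems 1.3(b) and 1.4(b)

For Theorem 1.3(b), choose $R_l\to\infty$ with $\omega(R_l)=o(\log M(R_l))$. Use $n_l,d,\gamma$ as above, with $r_l=0$ and $F=0$. For $x=(0,e_1)$ in the $l$-th block, Lemma 2.1(b) gives
$$[x]_K\le2e^{K\omega(2R_l+12)}=e^{o(n_l)}.$$
At time $t=n_l-1$, the last coordinate and Stirling's formula give
$$\|T(t)x\|\ge e^{-t}\frac{(2t)^t}{t!}\ge\frac{2^t}{e\sqrt t}.$$
The ratio of these two quantities is unbounded.

For Theorem 1.4(b), choose for each $n\ge2$ a number $\gamma_n\in(0,1]$ such that $\sum_{j<n}(\gamma_nt)^j/j!\le2g(t)$ for all $t\ge0$. For all integers $n,\tau\ge2$, take the block with
$$\gamma=\gamma_n,\qquad d=1/\tau,\qquad N(r)=\tau,\qquad M(R)=n(2\tau)^n.$$
These blocks are admissible, and their sum satisfies $\|T(t)\|\le2g(t)$.

Given $K$ and $\epsilon$, fix $n>8K/\beta$ and let $q=\tau^{-1/2}$. For large $\tau$,
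$$v_0^2e^{-2\tau/N(r)}=\epsilon^2e^{-2}\tau^{-4K/\beta}\ge\tau^{-n/2}\ge\gamma q^n.$$
Also $\eta$ is a fixed negative power of $\tau$ times a constant, while $(\gamma q-d)\tau=\gamma_n\sqrt\tau-1$. So (4.3) holds for large $\tau$. ∎

## 5. An explicit system

In this section we write $y=y_2$ and $\mu_k=(1+k^2)^{-1}$. On the Fourier mode $e^{iky_1}$, the operator $A$ of (1.4) acts as $ik+\mu_k$ on $v$ and as $ik+P_k^\pm$ on $w^\pm$, where
$$P_k^\pm=-\partial_y^2\pm\partial_y+\mu_k\cosh y-\tfrac15.$$

We define $P_k^\pm$ by its closed sectorial form on $H^1(\mathbb R)\cap L^2(\cosh y\,dy)$. It has compact resolvent, and $\|e^{-tP_k^\pm}\|\le e^{t/5}$. The semigroups $e^{-tP_k^\pm}$ preserve positivity, by the form criterion [15, Chapter 2]. The nonlinearity of (1.4) is a bounded cubic map on $X$.

### 5.1. Proof of Theorem 1.5

**Step 1: the resolvent.** Let $\operatorname{Re}z\ge0$. The numerical range of $P_k^\pm$ lies in $\{\operatorname{Re}\zeta\ge(\operatorname{Im}\zeta)^2-\frac15\}$. Hence $\|(z+P_k^\pm)^{-1}\|\le4$ if $|\operatorname{Im}z|\ge1$.

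For general $z$, choose $y_k\ge0$ with $\mu_k\cosh y_k=1$, and let $\phi(y)=\pm\frac12\max\{-y_k,\min\{y,y_k\}\}$. Test the equation $(z+P_k^\pm)w=f$ against $e^{-2\phi}w$, and put $\tilde w=e^{-\phi}w$. This gives
$$\operatorname{Re}\langle e^{-\phi}f,\tilde w\rangle\ge\int\Big(\pm\phi'-\phi'^2+\mu_k\cosh y-\tfrac15\Big)|\tilde w|^2\,dy\ge\tfrac1{20}\|\tilde w\|^2.$$
So $z+P_k^\pm$ is injective, hence invertible, and
$$\|(z+P_k^\pm)^{-1}\|\le20e^{y_k}\le40(1+k^2).$$
The same two bounds hold for $(z+\mu_k)^{-1}$. Taking $z=\lambda+ik$, we obtain $\|(\lambda+A)^{-1}\|\le C(1+|\operatorname{Im}\lambda|)^2$ for $\operatorname{Re}\lambda\ge0$.

**Step 2: Gevrey data.** Let $Y_\rho$ consist of the smooth elements of $X$ with $w^\pm$ supported in $|y|\le1$ and with finite norm
$$\|x\|_\rho=\sum_\alpha\Big(\frac{\varrho(1+\rho)}2\Big)^{|\alpha|}\frac{\|\partial^\alpha x\|}{|\alpha|!^s}.$$
By the Leibniz rule, the cubic term and multiplication by $\cosh y$ are bounded on $Y_\rho$, uniformly in $\rho$. So is $\Lambda$. Each derivative maps $Y_\rho$ to $Y_{\rho'}$ with norm $O((\rho-\rho')^{-s})$.

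Lemma 2.4 therefore applies with exponent $2s$. Choose $s'>2s$ with $\nu<1/(1+2s')$. Corollary 1.2(a), with the Gevrey weight of order $s'$ and $\beta=2$, proves (a).

**Step 3: smooth data.** Fix a non-zero function $\phi_0\ge0$ in $C_c^\infty(-1,1)$. For a large integer $r$, let $R=3^r$ and take
$$v(0)=e^{-r/8}e^{iry_1},\qquad w^\pm(0)=e^{-r^{3/2}}e^{iRy_1}\phi_0(y).$$
These data tend to $0$ in $C^\infty$ as $r\to\infty$.

The function $\varepsilon(t)=|v|^2=e^{-r/4-2\mu_rt}$ does not depend on $y_1$. It is at least $e^{-r/4-2}$ for $t\le r^2$. Moreover $w^\pm=e^{iR(y_1-t)}Z^\pm(t,y)$, where $Z^\pm$ is the classical solution of
$$\partial_tZ^\pm+P_R^\pm Z^\pm=\varepsilon(t)Z^\mp.$$
By Duhamel's formula and positivity, $Z^\pm\ge0$.

Let $\chi\ge0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define the test function
$$g(y)=\chi(y+r)\big(e^{y/4}-e^{(3y-2r)/4}\big)_+.$$
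It is Lipschitz and supported in $[-r,r]$. Both exponentials solve $g''-g'+\frac3{16}g=0$, and the corner at $y=r$ contributes a positive mass. Thus, in the sense of distributions,
$$g''-g'+\tfrac3{16}g\ge-Ce^{-r/4}\,\mathbf 1_{[1-r,\,2-r]}.$$
On $[1-r,2-r]$ we have $g(-y)\ge ce^{r/4}$. On $[-r,r]$ we have $\mu_R\cosh y\le\frac1{160}$. Therefore, for large $r$ and $t\le r^2$,
$$g''-g'+\big(\tfrac15-\mu_R\cosh y\big)g+\varepsilon(t)g(-y)\ge\tfrac1{160}\,g. \tag{5.1}$$

Set $I(t)=\int\big(Z^-(t,y)g(y)+Z^+(t,y)g(-y)\big)\,dy$. By (5.1) and its reflection, $I'\ge I/160$ on $[0,r^2]$. Also $I(0)\ge ce^{-r^{3/2}}$ and $\|g\|_{L^2}\le Ce^{r/4}$. It follows that
$$\|u(r^2)\|\ge c\exp\Big(\frac{r^2}{160}-r^{3/2}-\frac r4\Big)\to\infty.\qquad∎$$

## Appendix

### A. Proofs of Lemmas 2.3 and 2.4

*Proof of Lemma 2.3.* Since $\|x\|\le[x]_K$, the solution exists and is small on $[0,1]$. We use the following standard fact [16, Theorem 6.1.5 and its proof]. If $f$ is $C^1$ and $y(0)\in\mathcal D(A)$, then a mild solution of $y'+Ay=f(t,y)$ is $C^1$, and $y'$ is a mild solution of the differentiated equation.

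By induction, whenever $W_k<\infty$, the solution $u$ is of class $C^k$ and
$$u^{(k)}(t)=T(t)x_k+\int_0^tT(t-s)(F\circ u)^{(k)}(s)\,ds.$$
Let $E_n(t)=\sum_{k\le n}\|u^{(k)}(t)\|/W_k$. The truncated form of (2.3) gives
$$E_n(t)\le C[x]_K+C\int_0^t\sum_{p\ge2}\big(C_FE_n(s)\big)^p\,ds,$$
with $C$ independent of $n$. For small $[x]_K$, a continuity argument yields $E_n\le2C[x]_K$ on $[0,1]$, for all $n$. ∎

*Proof of Lemma 2.4.* By induction, $x_k\in Y_\rho$ for all $\rho<1$. Put
$$\alpha_0=\|x\|_1,\qquad\alpha_k=\sup_{\rho<1}\frac{(1-\rho)^{sk}\|x_k\|_\rho}{k!^s}\quad(k\ge1).$$
Estimate $\|Ax_k\|_\rho$ through the norm with index $\rho+(1-\rho)/(k+1)$. For the nonlinear term, use $\binom k{k_1,\dots,k_p}\prod_ik_i!^s\le k!^s$. This gives
$$\alpha_{k+1}\le Ce^s\alpha_k+\sum_{p\ge2}C^p\sum_{k_1+\dots+k_p=k}\alpha_{k_1}\cdots\alpha_{k_p}.$$
So $S_n=\sum_{k\le n}\alpha_kz^k$ satisfies
$$S_{n+1}\le\alpha_0+z\Big(Ce^sS_n+\sum_{p\ge2}(CS_n)^p\Big).$$
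For a small fixed $z>0$ and small $\alpha_0$, induction gives $S_n\le2\alpha_0$. Hence $\|x_k\|\le2z^{-k}k!^s\|x\|_1$, and Lemma 2.1(d) completes the proof. ∎

### B. Proof of Lemma 2.6

Item (a) follows from
$$k_m^*(\tau)\le C\int_0^\infty e^{-(\tau-s)^2}\|T(s)\|\,ds,$$
together with $(\tau-s)^2\ge\tau^2+s^2$ for $\tau\le0\le s$.

For (b), let $\tilde\psi(\lambda)=\int_{\mathbb R}e^{-\lambda t}\psi(t)\,dt$. This function is entire. Shifting the line of integration shows that, for every $D>0$, one has $|\tilde\psi(\lambda)|\le C_De^{-D|\operatorname{Im}\lambda|}$ on each vertical strip. By Fourier inversion and the Laplace formula for the resolvent [17],
$$k_m(z)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=a+1}e^{(\lambda-im)z}\,\tilde\psi(\lambda-im)\,(\lambda+A)^{-1}\,d\lambda.$$

Deform the contour to the curve $\lambda=i\eta-2\delta/N(|\eta|)$, $\eta\in\mathbb R$. This is allowed by (R), since $M(r)\le Ce^{Cr}$ and $D$ is arbitrary. As $N$ is monotone, the part of the curve with $|\eta-n|\le\frac12$ has length at most $3$.

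Let $z=\tau+iy$, with $\tau\ge0$ and $|y|\le2$. On that part of the curve,
$$\|(\lambda+A)^{-1}\|\le C_0M_n,\qquad|e^{(\lambda-im)z}|\le e^{-2\delta\tau/N_n+2|\eta-m|}.$$
Taking $D=3$ and summing over $n$ gives (b). ∎

## References

[1] A. Bátkai, K.-J. Engel, J. Prüss, R. Schnaubelt, Polynomial stability of operator semigroups, *Math. Nachr.* 279 (2006), 1425–1440.

[2] C. J. K. Batty, T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, *J. Evol. Equ.* 8 (2008), 765–780.

[3] J. Bedrossian, Nonlinear echoes and Landau damping with insufficient regularity, *Tunis. J. Math.* 3 (2021), 121–205.

[4] J. Bedrossian, N. Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, *Publ. Math. IHÉS* 122 (2015), 195–300.

[5] A. Borichev, Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, *Math. Ann.* 347 (2010), 455–478.

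[6] R. W. Braun, R. Meise, B. A. Taylor, Ultradifferentiable functions and Fourier analysis, *Results Math.* 17 (1990), 206–237.

[7] C. Deng, J. Rozendaal, M. Veraar, Improved polynomial decay for unbounded semigroups, arXiv:2407.09323.

[8] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[9] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[10] P. Hintz, A. Vasy, Global analysis of quasilinear wave equations on asymptotically Kerr–de Sitter spaces, arXiv:1404.1348.

[11] R. Joly, C. Laurent, Decay of semilinear damped wave equations: cases without geometric control condition, arXiv:1901.06169.

[12] S. Klainerman, G. Ponce, Global, small amplitude solutions to nonlinear evolution equations, *Comm. Pure Appl. Math.* 36 (1983), 133–141.

[13] H. Kneser, Reelle analytische Lösungen der Gleichung $\varphi(\varphi(x))=e^x$ und verwandter Funktionalgleichungen, *J. Reine Angew. Math.* 187 (1950), 56–67.

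[14] C. Mouhot, C. Villani, On Landau damping, *Acta Math.* 207 (2011), 29–201.

[15] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.

[16] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[17] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[18] M. Renardy, On the linear stability of hyperbolic PDEs and viscoelastic flows, *Z. Angew. Math. Phys.* 45 (1994), 854–865.

[19] J. Rozendaal, M. Veraar, Stability theory for semigroups using $(L^p,L^q)$ Fourier multipliers, *J. Funct. Anal.* 275 (2018), 2845–2894.

[20] G. S. de Santana, S. L. de Carvalho, Refined decay rates of $C_0$-semigroups on Banach spaces, arXiv:2311.05121.

[21] J. Shatah, W. Strauss, Spectral condition for instability, *Contemp. Math.* 255 (2000), 189–198.

[22] R. Stahn, A quantified Tauberian theorem and local decay of $C_0$-semigroups, arXiv:1705.03641.

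[23] L. N. Trefethen, A. E. Trefethen, S. C. Reddy, T. A. Driscoll, Hydrodynamic stability without eigenvalues, *Science* 261 (1993), 578–584.

[24] J. Zabczyk, A note on $C_0$-semigroups, *Bull. Acad. Polon. Sci.* 23 (1975), 895–898.
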